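\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\op{\operatorname}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frk{\mathfrak{k}}
\newcommand\frl{\mathfrak{l}}
\newcommand\frq{\mathfrak{q}}
\newcommand\frz{\mathfrak{z}}
\newcommand\mf{\mathcal{F}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Asc{\operatorname{Asc}}
\newcommand\Des{\operatorname{Des}}
\newcommand\Lss{L^{\operatorname{ss}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Faces of eigencones]{Faces and rigid rays in the Hermitian eigenvalue problem for arbitrary types}
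\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigencone of a semisimple group $G$ governs the Hermitian eigenvalue problem for $G$. Its regular faces were classified by Ressayre, and Belkale and Kiers gave an inductive procedure whose output contains its extremal rays. We classify all of its faces, including those in the walls of the Weyl chamber.

We show that the eigencone meets the $\rho$-shifted chamber in a simple polyhedron, whose faces are indexed by Levi-movable Schubert problems with one solution on partial flags. This gives every face of the eigencone and its dimension without induction, and gives the extremal rays as vectors of minors. A second parametrization attaches a single conjugacy class of Levi data to each face. Using it we determine, for every number of summands, the simple groups for which the eigenvalue problem has a unique solution up to conjugation on every extremal ray.
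\end{abstract}
\maketitle

\section{Introduction}
In the Hermitian eigenvalue problem one prescribes the spectra of $s$ Hermitian matrices and asks whether the matrices can be chosen to add up to zero. The question makes sense for any semisimple group $G$, and the answer is a polyhedral cone $\Gamma$, the eigencone (see the survey \cite{Kumar}).

The faces of $\Gamma$ that meet the open Weyl chamber are called regular, and they are known \cite{BK,R1,R2}. The remaining faces include the extremal rays. Extending \cite{BHermit}, Belkale and Kiers \cite{BKi} split each regular face into a simplicial cone of Schubert divisors and the image of the eigencone of a Levi subgroup. This yields a list of vectors that contains the extremal rays, together with zero and non-extremal vectors. The method has been carried over to branching cones \cite{KBranch} and to the multiplicative problem \cite{BRigid,BKi2}. For $G=\SL(n)$, Derksen and Weyman \cite{DW} described the faces of all dimensions using quivers.

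In this paper we describe the faces of all dimensions for arbitrary $G$. Theorems \ref{Tsimple} and \ref{Tfaces} obtain them from the list of regular faces, and rest on the results of \cite{BKi} and \cite{R2}. Theorem \ref{Tcusp} parametrizes them without repetition. Theorem \ref{Trigid} determines the simple groups for which every extremal ray has the multiplicity one property of the Schubert divisors of \cite{BKi}.

\subsection{Notation}
Let $G$ be a semisimple, simply connected complex group of rank $r$, with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $W$ and a compatible maximal compact subgroup $K$. We write $R\supset R^+\supset\Delta=\{\alpha_1,\dots,\alpha_r\}$ for the roots, the positive roots and the simple roots. The fundamental weights are $\omega_k$, their sum is $\rho$, and $x_k\in\frh=\op{Lie}T$ is defined by $\alpha_l(x_k)=\delta_{kl}$. The Killing form identifies $\frh_\RR$ with $\frh_\RR^*$.

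A standard parabolic $P$ has a Levi subgroup $L\supseteq T$ with roots $R_L$, simple roots $\Delta(P)$ and derived group $\Lss$. The center of $\frl$ is $\frz$, and $p(P)=|\Delta-\Delta(P)|=\dim\frz$. Let $W^P$ be the set of minimal length representatives of $W/W_P$. For $w\in W^P$ let $X_w=\overline{BwP/P}$.

\subsection{The eigencones}
Fix $s\geq3$ and put $E=(\frh_\RR^*)^s$. We use the coordinates
$$\lambda_a=\lambda_i(\alpha^\vee),\qquad a=(i,\alpha)\in N=\{1,\dots,s\}\times\Delta .$$
For $I\subseteq N$ let $E_I=\{\lambda\mid\lambda_a=0\text{ for }a\notin I\}$. The set $I$ determines standard parabolics $Q_1,\dots,Q_s$ by $\Delta(Q_i)=\{\alpha\mid(i,\alpha)\notin I\}$.

A \emph{solution} for a dominant $\lambda\in E$ is a tuple $(k_1,\dots,k_s)\in\frk^s$ with $\sum k_i=0$ and $k_i$ conjugate to $\sqrt{-1}\,\lambda_i$. The eigencone $\Gamma\subset E$ is the set of dominant $\lambda$ that have a solution. It is a rational polyhedral cone, generated by the dominant integral $\lambda$ with $(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_s})^G\neq0$ (see \cite{Kumar}). The corresponding objects for $\Lss$ are denoted by $\Gamma^L\subset E^L$.

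\subsection{Regular faces}
Call $(P,\vec w)$, with $\vec w\in(W^P)^s$, \emph{admissible} if
$$[X_{w_1}]\odot_0\dots\odot_0[X_{w_s}]=[X_e]\in H^*(G/P),$$
where $\odot_0$ is the deformed product of \cite{BK}. We allow $P=G$. Put
$$f_{\vec w,k}(\lambda)=\sum_{i=1}^s\lambda_i(w_ix_k),\qquad
\mf(\vec w,P)=\{\lambda\in\Gamma\mid f_{\vec w,k}(\lambda)=0\text{ for }\alpha_k\notin\Delta(P)\}.$$
We say that $(P',\vec w')$ \emph{refines} $(P,\vec w)$ if $P'\subseteq P$ and $w_i'W_P=w_iW_P$ for all $i$.

\begin{theorem}[\cite{BK,R1,R2}]\label{Tregular}
The cone $\Gamma$ is defined by dominance and the inequalities $f_{\vec w,k}\leq0$ of the admissible pairs with $P$ maximal. The map $(P,\vec w)\mapsto\mf(\vec w,P)$ is a bijection from admissible pairs to regular faces. It turns refinement into inclusion, in both directions, and $\mf(\vec w,P)$ has codimension $p(P)$ in $E$.
\end{theorem}

\subsection{A simple polyhedron}
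Consider
$$\Pi=\{\lambda\in\Gamma\mid\lambda_a\geq1\text{ for all }a\in N\}.$$
Its recession cone is $\Gamma$.

\begin{defi}
Let $(P,\vec w)$ be admissible. An index $(i,\alpha)\in N$ is an \emph{ascent} if $w_i^{-1}\alpha\in R^+-R_L$, a \emph{descent} if $-w_i^{-1}\alpha\in R^+-R_L$, and \emph{flat} if $w_i^{-1}\alpha\in R_L$. The ascents and the descents form sets $\Asc(\vec w)$ and $\Des(\vec w)$.

A \emph{datum} is a triple $\sigma=(P,\vec w,I)$ with $(P,\vec w)$ admissible and $\Asc(\vec w)\subseteq I\subseteq N$. We write $(P',\vec w',I')\leq(P,\vec w,I)$ if $(P',\vec w')$ refines $(P,\vec w)$ and $I'\subseteq I$.
\end{defi}
The condition on $I$ says that $Q_i$ preserves $X_{w_i}$. So a datum is a Schubert problem posed on the partial flag varieties $G/Q_i$.

\begin{theorem}\label{Tsimple}
The polyhedron $\Pi$ is simple. The map
$$\sigma=(P,\vec w,I)\longmapsto\Pi_\sigma=\{\lambda\in\Pi\cap\mf(\vec w,P)\mid\lambda_a=1\text{ for }a\notin I\}$$
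is an isomorphism from the poset of data to the poset of non-empty faces of $\Pi$. Moreover $\dim\Pi_\sigma=|I|-p(P)$.
\end{theorem}

\subsubsection{An example}
For $G=\SL(2)$ and $s=3$, the cone $\Gamma$ is given by the three triangle inequalities. The vertices of $\Pi$ are $(1,1,1)$, with $P=G$ and $I=\emptyset$, and the three permutations of $(2,1,1)$. The vertex $(2,1,1)$ has $P=B$, $\vec w=(e,s_\alpha,s_\alpha)$ and $I=\{(1,\alpha)\}$.

\subsection{Faces of the eigencone}
For a datum $\sigma=(P,\vec w,I)$ put
$$V_\sigma=\{\lambda\in E_I\mid f_{\vec w,k}(\lambda)=0\text{ for }\alpha_k\notin\Delta(P)\},\qquad\mf_\sigma=\Gamma\cap V_\sigma .$$
This is a face of $\Gamma$, since it is the intersection of $\mf(\vec w,P)$ with some chamber walls.

\begin{defi}\label{defect}
For each $i$ take the standard parabolic subalgebra of $\frl^{\op{ss}}$ whose Levi factor has simple roots $\Delta(P)\cap w_i^{-1}\Delta(Q_i)$. Let $\frq_1,\dots,\frq_s$ be general $\Lss$-conjugates of these subalgebras. The \emph{defect} of $\sigma$ is
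$$d(\sigma)=\dim\bigcap_i\frq_i-\dim\bigcap_i[\frq_i,\frq_i].$$
Two data of defect zero are \emph{linked} if both lie immediately below the same datum of defect one.
\end{defi}
The condition $d(\sigma)=0$ plays the part of the Schur root condition in \cite{DW}.

\begin{theorem}\label{Tfaces}
\begin{enumerate}
\item[(a)] For every datum, $\dim V_\sigma=|I|-p(P)$ and $\dim\mf_\sigma=|I|-p(P)-d(\sigma)$.
\item[(b)] Every face of $\Gamma$ is $\mf_\sigma$ for a datum $\sigma$ of defect zero. So the linear spans of the faces of $\Gamma$ are exactly the spaces $V_\sigma$ with $d(\sigma)=0$.
\item[(c)] Two data of defect zero give the same face if and only if a chain of links joins them.
\end{enumerate}
\end{theorem}

For extremal rays the defect can be read off from the poset of data.

\begin{corollary}\label{Crays}
Let $\sigma=(P,\vec w,I)$ be a datum with $|I|=p(P)+1$. Either one or two data lie strictly below $\sigma$. If there are two, then $\mf_\sigma=0$. If there is one, then $\mf_\sigma$ is an extremal ray, spanned by the $\lambda\in E_I$ with
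$$\lambda_a=\Bigl|\det\bigl(\omega_l(w_ix_k)\bigr)_{\alpha_k\notin\Delta(P),\ (i,\alpha_l)\in I-\{a\}}\Bigr|,\qquad a\in I.$$
Every extremal ray arises in this way.
\end{corollary}

\subsection{Cuspidal types}
A face usually comes from several data. For extremal rays in type A, Belkale \cite[\S1.6]{BHermit} suggested that such overcounting might be removed by finding a unique Levi subgroup and a cuspidal object for it. We carry out a version of this for all faces, using stability as the notion of cuspidality.

Call a dominant $\lambda\in E$ \emph{stable} if $f_{\vec u,k}(\lambda)<0$ whenever $\Delta(P)=\Delta-\{\alpha_k\}$, $\vec u\in(W^P)^s$ and the ordinary product $\prod[X_{u_i}]$ is non-zero. By the Hilbert--Mumford criterion and Kleiman transversality, a rational $\lambda$ is stable exactly when a general point of the product of flag varieties polarized by $\lambda$ is stable. The same definition applies to $\Lss$.

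\begin{defi}\label{deftype}
A \emph{type} is a triple $\tau=(L,I,\vec v)$, where $L\supseteq T$ is a Levi subgroup (not necessarily standard), $I\subseteq N$ and $v_i\in W_L\backslash W/W_{Q_i}$. We use the positive roots $R_L^+=R_L\cap R^+$ and representatives with $v_i^{-1}R_L^+\subseteq R^+$. The group $W$ acts on types by $u\cdot\tau=(uLu^{-1},I,u\vec v)$. Put
\begin{align*}
V_\tau&=\{\lambda\in E_I\mid\textstyle\sum_iv_i\lambda_i\text{ vanishes on }\frz\},\\
\mf_\tau^\circ&=\{\lambda\in V_\tau\mid\lambda_a>0\text{ for }a\in I,\text{ and }(v_i\lambda_i)_i\text{ is stable for }\Lss\}.
\end{align*}
We call $\tau$ \emph{cuspidal} if $\mf_\tau^\circ\neq\emptyset$ and, for some parabolic $P$ with Levi subgroup $L$,
\begin{equation}\label{dominant}
\prod_{i=1}^s\bigl[\,\overline{Q_iv_i^{-1}P/P}\,\bigr]\neq0\in H^*(G/P).
\end{equation}
\end{defi}

Let $C_\tau=\prod_iLv_iQ_i/Q_i$, a product of flag varieties of $\Lss$. For rational $\lambda\in\Gamma$ let $M(\lambda)$ be the GIT quotient by $G$ of the product of flag varieties polarized by $\lambda$. By the Kempf--Ness theorem, its points are the solutions for $\lambda$ up to simultaneous conjugation.

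\begin{theorem}\label{Tcusp}
The $W$-orbits of cuspidal types are in bijection with the faces of $\Gamma$. The face attached to $\tau$ has linear span $V_\tau$ and relative interior $\mf_\tau^\circ$. For rational $\lambda\in\mf_\tau^\circ$,
$$\dim M(\lambda)=\dim C_\tau-\dim\Lss.$$
\end{theorem}
The extremal rays correspond to the cuspidal types with $\dim V_\tau=1$. For these, the condition $\mf_\tau^\circ\neq\emptyset$ is tested on a single vector. For larger faces it is the solvability of an explicit system of strict linear inequalities. Theorem \ref{Tcusp} is modelled on the stable decompositions of \cite{DW}, and is close to Ressayre's generic closed isotropy of a face of a $G$-ample cone \cite{R2}.

\subsection{Rigid rays}
An extremal ray is \emph{rigid} if $\dim(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_s})^G\leq1$ for every integral $\lambda$ on it. Equivalently, $M(\lambda)$ is a point. The type I rays of \cite{BKi} are rigid.

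\begin{theorem}\label{Trigid}
Let $G$ be simple.
\begin{enumerate}
\item[(a)] For $s=3$, all extremal rays of $\Gamma$ are rigid if and only if $r\leq4$ or $G$ has type $A_5$ or $A_6$.
\item[(b)] For $s\geq4$, all extremal rays of $\Gamma$ are rigid if and only if $r\leq3$.
\end{enumerate}
\end{theorem}
Part (a) was known in type A \cite[\S7]{DW}, and from computer calculations in types $D_4$ and $D_5$ (see \cite[\S11]{BKi} and \cite{Kiers}). The proof below uses no computer.

\section{The polyhedron $\Pi$}

\subsection{The structure of a regular face}
Fix an admissible pair $(P,\vec w)$ and write $\mf=\mf(\vec w,P)$. We extend weights of $\Lss$ by zero on $\frz$, so that $E^L\subseteq E$. We need the following results of Belkale and Kiers.

\begin{theorem}[\cite{BKi}]\label{TBK}
To each descent $b=(j,\beta)$ is attached an integral point $\delta_b\in\mf$, with the following properties.
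\begin{enumerate}
\item $(\delta_b)_b=1$. Put $u_j=s_\beta w_j$ and $u_i=w_i$ for $i\neq j$. Then $(\delta_b)_{(i,\alpha)}=0$ unless $u_i^{-1}\alpha\in R^+-R_L$.
\item Let $\mf_2=\{\lambda\in\mf\mid\lambda_b=0\text{ for all descents }b\}$. Addition is a bijection $\prod_b\RR_{\geq0}\delta_b\times\mf_2\to\mf$.
\item For $\mu\in E^L$ put $\vec w\mu=(w_i\mu_i)_i$ and $\Ind(\mu)=\vec w\mu-\sum_b(\vec w\mu)_b\,\delta_b$. Then $\Ind(\Gamma^L)=\mf_2$, and the kernel of $\Ind$ is spanned by elements of $\Gamma^L$.
\item For $\alpha_k\notin\Delta(P)$, the vector
$$\theta_k=(0,\dots,w_j\omega_k,\dots,0)-\sum_{\beta:\,(j,\beta)\in\Des(\vec w)}(w_j\omega_k)(\beta^\vee)\,\delta_{(j,\beta)},$$
with $w_j\omega_k$ in the $j$th place, does not depend on $j$.
\end{enumerate}
\end{theorem}
In the numbering of the arXiv version of \cite{BKi}, the existence of $\delta_b$ and (1) are Theorems 1.6 and 1.7 and Corollary 5.1. Statement (2) is Theorem 1.11, statement (3) is Theorem 1.13 with Lemma 10.2 and Remark 10.6, and (4) is Corollary 9.9.

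\begin{lemma}\label{Lflat}
The point $\delta_b$ is supported on $\Asc(\vec w)\cup\{b\}$. If $a=(i,\alpha)$ is flat, then $\gamma=w_i^{-1}\alpha$ lies in $\Delta(P)$, and $\Ind(\mu)_a=\mu_i(\gamma^\vee)$.
\end{lemma}
\begin{proof}
Put $x=\sum_{\alpha_k\notin\Delta(P)}x_k$, so that $R^+-R_L$ consists of the roots that are positive on $x$. Let $b=(j,\beta)$, and suppose $(i,\alpha)\neq b$ is not an ascent. If $i\neq j$, then $u_i^{-1}\alpha=w_i^{-1}\alpha$. If $i=j$, then $u_i^{-1}\alpha=w_j^{-1}\alpha+m\,w_j^{-1}\beta$ with $m\geq0$. In both cases $(u_i^{-1}\alpha)(x)\leq0$, so Theorem \ref{TBK}(1) gives the first claim.

Since $w_i$ preserves the signs of the roots of $L$, the root $\gamma$ is positive. If it were a sum of several elements of $\Delta(P)$, then $\alpha$ would be a sum of several positive roots. So $\gamma\in\Delta(P)$. The formula for $\Ind(\mu)_a$ holds because every $\delta_b$ vanishes at $a$.
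\end{proof}

\subsection{The shifted walls on a regular face}

\begin{lemma}\label{Lindep}
The forms $f_{\vec w,k}$ for $\alpha_k\notin\Delta(P)$, together with the coordinates $\lambda_a$ for $a\notin\Asc(\vec w)$, are linearly independent.
\end{lemma}
\begin{proof}
Let $a=(i,\alpha)$ be a descent or flat, and compute $(\theta_k)_a$ with $j=i$, using Lemma \ref{Lflat}. For a descent, the two terms cancel. For a flat index, both terms vanish. So $\theta_k$ is supported on $\Asc(\vec w)$.

Since $\delta_b\in\mf$, we have $f_{\vec w,l}(\theta_k)=\omega_k(x_l)$ for $\alpha_k,\alpha_l\notin\Delta(P)$. Up to scaling its columns, this matrix is the Gram matrix of the $\omega_k$, so it is invertible. Hence the $f_{\vec w,l}$ are independent on $E_{\Asc(\vec w)}$.
\end{proof}

The next lemma is the reason why $\Pi$ is simple.

\begin{lemma}\label{Lascent}
If $\lambda\in\Pi\cap\mf$ and $a$ is an ascent, then $\lambda_a\geq s-1>1$.
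\end{lemma}
\begin{proof}
Write $a=(i,\alpha)$, and choose $\alpha_k\notin\Delta(P)$ with $(w_i\omega_k)(\alpha^\vee)>0$. In Theorem \ref{TBK}(4) the $\delta_b$ are dominant, and their coefficients $-(w_j\omega_k)(\beta^\vee)$ are non-negative. Taking $j=i$ gives $(\theta_k)_a>0$.

Now take any $j\neq i$. The first term of $\theta_k$ vanishes at $a$, so $(\delta_b)_a>0$ for some descent $b=(j,\beta)$. As $\delta_b$ is integral, $(\delta_b)_a\geq1$. Summing over $j\neq i$ gives $\sum_b(\delta_b)_a\geq s-1$.

By Theorem \ref{TBK}(2) and Lemma \ref{Lflat}, the point $\lambda-\sum_b\lambda_b\delta_b$ lies in $\mf_2$, so it is dominant. Since every $\lambda_b\geq1$, we get $\lambda_a\geq s-1$.
\end{proof}

\begin{lemma}\label{Lpoint}
There is a point $\lambda\in\Pi\cap\mf$ with $\lambda_a=1$ for all $a\notin\Asc(\vec w)$.
\end{lemma}
\begin{proof}
Let $\rho^L$ be the half sum of the positive roots of $L$. This weight is self-dual, so all permutations of $(\rho^L,\rho^L,0,\dots,0)$ lie in $\Gamma^L$. Hence so does $\mu=(\rho^L,\dots,\rho^L)$. Put $\lambda=\Ind(\mu)+\sum_b\delta_b\in\mf$. By Lemma \ref{Lflat}, its coordinates at descents and at flat indices equal $1$. At an ascent $a$ we have $\lambda_a\geq\sum_b(\delta_b)_a\geq s-1$, as in the previous proof.
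\end{proof}

\subsection{Proof of Theorem \ref{Tsimple}}
The polyhedron $\Pi$ is defined by the inequalities $f_{\vec w,k}\leq0$ of Theorem \ref{Tregular} and the inequalities $\lambda_a\geq1$. A regular face $\mf(\vec w,P)$ lies in at least $p(P)$ facets of $\Gamma$, all of them regular. By Theorem \ref{Tregular}, these facets are therefore exactly those defined by the $f_{\vec w,k}$ with $\alpha_k\notin\Delta(P)$. For a datum $\sigma=(P,\vec w,I)$, let $A_\sigma$ consist of these $p(P)$ inequalities and the inequalities $\lambda_a\geq1$ with $a\notin I$.

Let $\lambda\in\Pi$. The smallest face of $\Gamma$ containing $\lambda$ is regular, say $\mf(\vec w,P)$. By Lemma \ref{Lascent}, the set $I=\{a\mid\lambda_a>1\}$ contains $\Asc(\vec w)$. So the inequalities that are tight at $\lambda$ form the set $A_\sigma$ of a datum $\sigma$. Their linear parts are independent by Lemma \ref{Lindep}. Hence $\Pi$ is simple.

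Conversely, let $\sigma$ be any datum. All members of $A_\sigma$ are tight at the point given by Lemma \ref{Lpoint}. The inequalities tight at that point are independent, so at some nearby point of $\Pi$ exactly those in $A_\sigma$ are tight.

Thus the $A_\sigma$ are precisely the sets of tight inequalities of the non-empty faces of $\Pi$, and $\Pi_\sigma$ has codimension $|A_\sigma|=p(P)+|N-I|$. Finally, $A_\sigma\subseteq A_{\sigma'}$ if and only if $\sigma'\leq\sigma$, by Theorem \ref{Tregular}.\qed

\section{Faces of the eigencone}

\subsection{General stabilizers}
The following is a standard application of Rosenlicht's theorem (see \cite[\S\S2--3]{PV}). We will apply it to $\Lss$.

\begin{lemma}\label{Lrosen}
Let $I\subseteq N$, and let $\frq_1,\dots,\frq_s$ be general conjugates of the Lie algebras of $Q_1,\dots,Q_s$. Then $\Gamma\cap E_I$ has codimension $\dim\bigcap\frq_i-\dim\bigcap[\frq_i,\frq_i]$ in $E_I$.
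\end{lemma}
\begin{proof}
The quasi-affine variety $\widehat X=\prod G/[Q_i,Q_i]$ is a torsor over $X=\prod G/Q_i$ under a torus of dimension $|I|$. Its coordinate ring $A=\bigoplus_\lambda\bigotimes_iV_{\lambda_i}^*$, summed over the dominant integral $\lambda\in E_I$, is factorial. As $G$ is connected and has no characters, $\CC(\widehat X)^G$ is the fraction field of $A^G$. Its torus invariants form the field $\CC(X)^G$.

So the transcendence degrees of these two fields differ by the rank of the set of weights of $A^G$, which is $\dim(\Gamma\cap E_I)$. By Rosenlicht's theorem, the two degrees are the codimensions of the general orbits:
$$\dim X+|I|-\dim G+\dim\bigcap[\frq_i,\frq_i]\qquad\text{and}\qquad\dim X-\dim G+\dim\bigcap\frq_i.\qedhere$$
\end{proof}

\subsection{Proof of Part (a) of Theorem \ref{Tfaces}}
The formula for $\dim V_\sigma$ follows from Lemma \ref{Lindep}.

Let $E_2\subseteq E$ be defined by the vanishing of the $f_{\vec w,k}$ and of the descent coordinates. By Theorem \ref{Tregular} and Theorem \ref{TBK}(2), $\mf_2$ spans $E_2$. So $\Ind:E^L\to E_2$ is onto. Lemma \ref{Lflat} gives
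$$V_\sigma=\bigoplus_{b\in\Des(\vec w)\cap I}\RR\delta_b\oplus(E_2\cap E_I),\qquad
\mf_\sigma=\prod_{b\in\Des(\vec w)\cap I}\RR_{\geq0}\delta_b\times(\mf_2\cap E_I).$$

Let $J$ be the set of pairs $(i,\gamma)$ with $\gamma\in\Delta(P)$ and $w_i\gamma\notin\Delta(Q_i)$. By Lemma \ref{Lflat} again, $\Ind(\mu)\in E_I$ if and only if $\mu\in E^L_J$. Hence $\Ind$ maps $E^L_J$ onto $E_2\cap E_I$, and maps $\Gamma^L\cap E^L_J$ onto $\mf_2\cap E_I$.

The kernel of $\Ind$ lies in $E^L_J$ and is spanned by elements of $\Gamma^L$. So it lies in the span of $\Gamma^L\cap E^L_J$. Therefore the codimension of $\mf_\sigma$ in $V_\sigma$ equals that of $\Gamma^L\cap E^L_J$ in $E^L_J$. This is $d(\sigma)$ by Lemma \ref{Lrosen}.\qed

\subsection{Proof of Parts (b) and (c) of Theorem \ref{Tfaces}}\label{Sfan}
Let $\Sigma_\sigma\subset E^*$ be the cone generated by the forms $-f_{\vec w,k}$ with $\alpha_k\notin\Delta(P)$ and the coordinates $\lambda_a$ with $a\notin I$. By Theorem \ref{Tsimple}, these cones are simplicial and form the normal fan of $\Pi$. The support of this fan is the dual $\Gamma^\vee$ of the recession cone. So the $\Sigma_\sigma$ triangulate $\Gamma^\vee$, and hence each face of $\Gamma^\vee$.

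For a face $F$ of $\Gamma$ let $F^*$ be the dual face of $\Gamma^\vee$. We have $V_\sigma=\Sigma_\sigma^\perp$, so $\mf_\sigma^*$ is the smallest face of $\Gamma^\vee$ containing $\Sigma_\sigma$. By (a), $d(\sigma)$ is the codimension of $\Sigma_\sigma$ in $\mf_\sigma^*$. Thus the data of defect zero with $\mf_\sigma=F$ correspond to the maximal cones in the triangulation of $F^*$. This proves (b).

Any two maximal cones in a triangulation of the convex cone $F^*$ are joined by a chain of maximal cones in which consecutive members share a facet that meets the relative interior of $F^*$. Such a facet has defect one, so this is a chain of links. Conversely, let $\sigma$ and $\sigma'$ be linked through $\eta$. Then $\mf_\sigma$ and $\mf_{\sigma'}$ are faces of $\mf_\eta$, and by (a) all three have the same dimension. So they coincide. This proves (c).\qed

\subsection{Proof of Corollary \ref{Crays}}
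Here $\Pi_\sigma$ is an edge of $\Pi$ with recession cone $\mf_\sigma$, and the data below $\sigma$ are its vertices. Since $\Pi$ contains no line, the edge is a segment or a half-line. In the first case $\mf_\sigma=0$. In the second, $\mf_\sigma$ is the dominant half of the line $V_\sigma$, and Cramer's rule gives the formula. Every extremal ray occurs, by Theorem \ref{Tfaces}(b).\qed

\section{Cuspidal types}

\subsection{The geometry}
Let $\tau=(L,I,\vec v)$ be a type, and let $P$ be a parabolic with Levi subgroup $L$. Put
$$S=Z^0(L),\qquad X=\prod G/Q_i,\qquad C=C_\tau,\qquad C^+=\prod Pv_iQ_i/Q_i.$$
The components of the fixed locus $X^S$ are the varieties $C$, as $\vec v$ varies. If a one parameter subgroup $y$ of $S$ defines $P$, then $C^+$ consists of the $x\in X$ with $\lim_{t\to0}y(t)x\in C$. A point $(g_iQ_i)_i$ lies in $gC^+$ exactly when $gP\in\bigcap g_iQ_iv_i^{-1}P/P$. So, by Kleiman transversality, \eqref{dominant} holds if and only if $GC^+$ is dense in $X$.

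A dominant integral $\lambda\in E_I$ maps $X$ to the space of lines in $\bigotimes V_{\lambda_i}$. We write $\hat x$ for a non-zero vector over $x\in X$. If $x\in C$, then $S$ acts on $\hat x$ by $\sum v_i\lambda_i$. If $x\in C^+$, then the lowest $y$-weight of $\hat x$ is $\sum(v_i\lambda_i)(y)$, and the component of that weight lies over $\lim y(t)x$.

We use Luna's criterion \cite{Luna2}: if a torus $S$ fixes a vector $\hat x$, then $G\hat x$ is closed if and only if $Z_G(S)\hat x$ is closed.

\begin{lemma}\label{Lcuspface}
If $\tau$ is cuspidal, then $\Gamma\cap V_\tau$ is a face of $\Gamma$ that spans $V_\tau$. The set $\mf_\tau^\circ$ is open in its relative interior.
\end{lemma}
\begin{proof}
Choose $P$ satisfying \eqref{dominant}, and let $y$ define $P$. If $\sum(v_i\lambda_i)(y)>0$ for a dominant integral $\lambda\in E_I$, then every invariant of weight $\lambda$ vanishes on the dense set $GC^+$. So $\sum(v_i\lambda_i)(y)\leq0$ on the face $\Gamma\cap E_I$. Such $y$ span $\frz$, hence $\Gamma\cap V_\tau$ is a face.

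Let $\lambda\in\mf_\tau^\circ$ be integral, and let $x\in C$ be stable for $\Lss$. Then $S$ fixes $\hat x$, and $L\hat x$ is closed. By Luna's criterion $G\hat x$ is closed, so $x$ is semistable and $\lambda\in\Gamma$. Thus $\Gamma$ contains $\mf_\tau^\circ$, which is a non-empty open subset of $V_\tau$.
\end{proof}

\begin{proposition}\label{Punique}
Every integral $\lambda\in\Gamma$ lies in $\mf_\tau^\circ$ for a cuspidal type $\tau$, which is unique up to $W$. Moreover $\dim M(\lambda)=\dim C_\tau-\dim\Lss$.
\end{proposition}
\begin{proof}
The set $I$ must be the support of $\lambda$. Let $x\in X$ be semistable. By the Hilbert--Mumford theorem there is a one parameter subgroup $y$ such that $\hat x_0=\lim y(t)\hat x$ is non-zero and has a closed orbit. Let $S$ be a maximal torus of the stabilizer of $\hat x_0$ that contains $y$, and put $L=Z_G(S)$.

The vector $\hat x-\hat x_0$ is a sum of $S$-weight vectors of positive $y$-weight. So we may perturb $y$ in $S$, without changing the limit, until its centralizer is $L$. After conjugating we have $S\subseteq T$. Then $x_0\in C$ and $x\in C^+$ for some type $\tau$ and parabolic $P$.

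The torus $Z^0(L)$ fixes $x_0$. It also fixes $\hat x_0$, because $G\hat x_0$ is closed. Hence $S=Z^0(L)$ and $\lambda\in V_\tau$. By Luna's criterion $L\hat x_0$ is closed. The stabilizer of $\hat x_0$ in $L$ is then reductive, and its maximal torus $S$ is central, so its identity component is $S$. Thus $x_0$ is stable for $\Lss$, and $\lambda\in\mf_\tau^\circ$.

We have covered the semistable locus by finitely many sets $GC^+$ with $\lambda\in\mf_\tau^\circ$. One of them is dense, and its type is cuspidal.

Now let $\tau$ and $\tau'$ be cuspidal, with $\lambda\in\mf_\tau^\circ\cap\mf_{\tau'}^\circ$. For general $x\in X$, the closure of $G\hat x$ contains vectors over stable points $x_0\in C$ and $x_0'\in C'$. Both vectors have closed orbits, so $gx_0'=x_0$ for some $g\in G$. By stability, $S$ and $gS'g^{-1}$ are maximal tori of $G_{x_0}$, so we may assume that they are equal. Then $gL'g^{-1}=L$ and $gC'=C$. After multiplying $g$ by an element of $L$, it normalizes $T$. Its class in $W$ takes $\tau'$ to $\tau$.

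The same argument shows that the map from the space of stable $\Lss$-orbits in $C$ to $M(\lambda)$ is dominant. Its fibers are finite, because the $S$-fixed locus of a $G$-orbit is a finite union of $L$-orbits. This gives the dimension.
\end{proof}

\subsection{Proof of Theorem \ref{Tcusp}}
By Proposition \ref{Punique}, the sets $\mf_\tau^\circ$, one for each $W$-orbit of cuspidal types, partition the rational points of $\Gamma$. There are finitely many of them, and each is defined by finitely many rational linear conditions. So they partition $\Gamma$. By Lemma \ref{Lcuspface}, the relative interior of each face is then a disjoint union of open sets $\mf_\tau^\circ$. Being connected, it equals one of them. The remaining assertions are contained in Lemma \ref{Lcuspface} and Proposition \ref{Punique}.\qed

\section{Rigid rays}

\subsection{Groups of small rank}\label{Ssmall}
Let $G$ be simple, and let $\lambda$ span an extremal ray that is not rigid. Let $(L,I,\vec v)$ be its cuspidal type, with $L$ standard, and put $\mu_i=v_i\lambda_i$. Since $\dim V_\tau=1$, the restrictions to $\frz$ of the weights $v_i\omega_l$, for $(i,\alpha_l)\in I$, span a space of dimension $|I|-1$. Hence
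\begin{equation}\label{rankbound}
r\geq|I|-1+\op{rank}\Lss.
\end{equation}
By Theorem \ref{Tcusp}, some simple factor $H$ of $\Lss$ has $\dim C_H>\dim H$, where $C_H$ is the corresponding factor of $C$. So at least three of the $\mu_i$ are non-zero on $H$, and at least four are if $H=\SL(2)$. By \eqref{rankbound}, $r\geq4$.

Assume from now on that $s=3$. Then $\op{rank}H\geq2$.

Suppose $G=\SL(n)$ and $H=\SL(m)$. Let $\mu_i$ have $c_i$ distinct entries on the block of $H$. Then
$$m^2\leq\dim C_H\leq\frac{m^2}{2}\sum_{i=1}^3\Bigl(1-\frac1{c_i}\Bigr).$$
So $\sum1/c_i\leq1$, and hence $\sum c_i\geq9$. It follows that $m\geq3$ and $|I|\geq\sum(c_i-1)\geq6$. By \eqref{rankbound}, $n\geq8$. This recovers the bound of \cite{DW}.

Suppose next that $r=4$. Then equality holds in \eqref{rankbound}, with $|I|=3$, and we find:
\begin{enumerate}
\item[(i)] Each $\mu_i$ is a positive multiple of a conjugate of a fundamental weight.
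\item[(ii)] The restrictions $\mu_i|_\frz$ span the plane $\frz^*$ and add up to zero. So they are pairwise independent.
\item[(iii)] Either $\Lss$ has type $A_2$ and all $\mu_i$ are regular for it, or $\Lss$ has type $B_2$, two of the $\mu_i$ are regular for it and the third is non-zero on it.
\end{enumerate}

In types $B_4$, $C_4$ and $D_4$, (i) says that $\mu_i$ is a multiple of a vector in $\{0,\pm1\}^4$. No such vector is regular for $B_2$. For $A_2$ we may assume, after an automorphism, that $\Lss$ acts on the first three coordinates. Regularity forces these coordinates to be $(c,0,-c)$. Then every $\mu_i$ vanishes on $(1,1,1,0)\in\frz$, contrary to (ii). Only $F_4$ remains.

\subsection{Type $F_4$}\label{SF4}
We keep (i)--(iii). For non-zero $\nu\in\frz^*$, let $R_\nu$ be the set of roots whose restriction to $\frz$ is a positive multiple of $\nu$. Let $n_\pm(\nu)$ be the number of pairs $(i,\beta)$ with $\beta\in R_\nu$ and $\pm(\mu_i,\beta)>0$.

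\begin{lemma}\label{Lmin}
$\min(n_+(\nu),n_-(\nu))=|R_\nu|$.
\end{lemma}
\begin{proof}
We first find a stable $x\in C$ with $G_x^0=S$. The stable orbits in $C$ give infinitely many solutions $(k_1,k_2,k_3)$ in $\frl\cap\frk$ up to conjugacy. Their projections to $\frl^{\op{ss}}\cap\frk$ generate subalgebras with trivial centralizer, and these are semisimple. A proper semisimple subalgebra of $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$ is a sum of copies of $\mathfrak{su}(2)$, and there are finitely many such subalgebras up to conjugacy. Each accounts for finitely many classes of solutions, because a triangle in $\mathfrak{su}(2)$ is determined by its side lengths.

So for some solution the projections generate $\frl^{\op{ss}}\cap\frk$. By (ii), the $k_i$ then generate $\frl\cap\frk$, whose centralizer in $\frg$ is $\frz$. The corresponding point $x$ has $G_x^0=S$.

The weights of $S$ on $T_xX$ are the restrictions of the roots $\beta$ with $(\mu_i,\beta)<0$, for $i=1,2,3$. So the normal space $T_xX/\frg x$ has $n_-(\nu)-|R_\nu|$ weights that are positive multiples of $\nu$, and $n_+(\nu)-|R_\nu|$ weights that are negative multiples. Both numbers are therefore non-negative.

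If both were positive, the normal space would contain a closed $S$-orbit of positive dimension. By Luna's slice theorem \cite{Luna1}, some closed orbit in the semistable locus would have a stabilizer of dimension less than $\dim S$, and hence so would the general closed orbit. But the general closed orbit meets $C$.
\end{proof}

We show that Lemma \ref{Lmin} is incompatible with (i)--(iii).

\subsubsection{The case $A_2$}
An isometry of $\frh_\RR$ exchanges the directions of the long and the short roots, and with them the two kinds of $A_2$. Our argument uses only signs and lengths, so one kind suffices. Use the subsystem $A_2\times A_2$ to write weights as $(x;y)\in\RR^3\times\RR^3$ with $\sum x_i=\sum y_j=0$. Here $x$ is the component along $\frl^{\op{ss}}$, and $y$ is the component along $\frz$. The roots are the forms
$$x_i-x_j,\qquad y_i-y_j,\qquad\pm(y_j-x_i),\qquad\pm(2y_j+x_i).$$
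The set $R_{y_j}$ consists of the six forms $y_j-x_i$ and $2y_j+x_i$. The $j$th \emph{score} of a weight is the number of these forms that are positive on it, minus the number that are negative.

By (i), three independent roots vanish on each $\mu_i$. Solving with $x$ regular and $y\neq0$ gives the following list, up to non-zero multiples and permutations within $x$ and within $y$.
$$\begin{array}{c|c|c}
\text{kind}&(x;y)&\text{scores}\\\hline
\mathrm A&(4,1,-5;\,1,1,-2)&(1,1,-3)\\
\mathrm B&(2,0,-2;\,1,0,-1)&(3,0,-3)\\
\mathrm C&(1,0,-1;\,1,0,-1)&(5,0,-5)
\end{array}$$
In each case the $j$th score has the sign of $y_j$. Five of the six forms are non-zero if $y_j\neq0$, and four are non-zero if $y_j=0$.

Write the scores of $\mu_1,\mu_2,\mu_3$ as the rows of a matrix. By (ii), each column contains both signs. By Lemma \ref{Lmin}, a column has sum $\pm2$ if it contains a zero, and sum $\pm3$ otherwise. We argue by the number of rows of kind A, up to permutations and a global sign.
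\begin{itemize}
\item \emph{No row.} The three zeros lie in different columns. So any two rows have different kinds, which is impossible with only B and C available.
\item \emph{One row}, $(1,1,-3)$. If the zeros are in columns $2$ and $3$, the other rows are $(3,-3,0)$ and $(-5,0,5)$, and the first column has sum $-1$. If the zeros are in columns $1$ and $2$, the other rows are $(-3,0,3)$ and $(0,-3,3)$. By (ii), the three weights then occur with equal coefficients. So the lengths of their $x$-components are proportional to $\sqrt{42},\sqrt8,\sqrt8$.
\item \emph{Two rows.} The column with a zero is $(1,-3,0)$. This forces the rows $(1,1,-3)$, $(-3,1,1)$ and $(0,-5,5)$. By (ii), the coefficients are proportional to $2,1,3$. So the lengths of the $x$-components are proportional to $2\sqrt{42},\sqrt{42},\sqrt{18}$.
\item \emph{Three rows.} Each column is a permutation of $\pm(3,1,-1)$ or $\pm(3,3,-3)$. So $1$ and $-1$ each occur three times. But each row contains each of these entries an even number of times.
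\end{itemize}
The two surviving triples of lengths violate the triangle inequality, which holds on $\Gamma^L$. So this case does not occur.

\subsubsection{The case $B_2$}
Use standard coordinates, in which the roots are $\pm z_i$, $\pm z_i\pm z_j$ and $\frac12(\pm z_1\pm z_2\pm z_3\pm z_4)$. After conjugating, $\frz$ is the $(z_3,z_4)$-plane. Up to sign there are four directions $\nu$ with $R_\nu\neq\emptyset$, and each has $|R_\nu|=5$.

The conjugates of the fundamental weights are multiples of the signed permutations of $(1,0,0,0)$, $(1,1,1,1)$, $(1,1,0,0)$, $(1,1,1,0)$, $(3,1,1,1)$ and $(2,1,1,0)$. The table lists those for which both $(z_1,z_2)$ and $(z_3,z_4)$ are non-zero, up to signed permutations within each pair. Each entry gives the numbers of roots in $R_\nu$ that are positive and negative on the weight.
$$\begin{array}{c|cccc}
&z_3&z_4&z_3+z_4&z_3-z_4\\\hline
(3,1;1,1)&(3,1)&(3,1)&(3,1)&(2,2)\\
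(2,1;1,0)&(3,1)&(2,2)&(3,1)&(3,1)\\
(1,1;1,0)&(3,0)&(2,2)&(4,1)&(4,1)\\
(2,0;1,1)&(4,1)&(4,1)&(3,0)&(2,2)\\
(1,0;1,1)&(4,0)&(4,0)&(5,0)&(2,2)\\
(1,1;2,0)&(5,0)&(2,2)&(4,0)&(4,0)\\
(1,1;3,1)&(5,0)&(3,0)&(5,0)&(4,0)\\
(1,0;2,1)&(5,0)&(4,0)&(5,0)&(3,0)\\
(1,1;1,1)&(3,0)&(3,0)&(4,0)&(1,1)\\
(1,0;1,0)&(4,0)&(1,1)&(3,0)&(3,0)
\end{array}$$
Say $\mu_1$ and $\mu_2$ are regular for $\Lss$. They come from the first two rows. By (ii), exactly two of the four $\nu$ vanish on one of them. Orient each $\nu$ suitably and apply Lemma \ref{Lmin}.
\begin{enumerate}
\item If $\nu$ vanishes on $\mu_1$ or $\mu_2$, these two weights contribute $(5,3)$. By (ii), $\nu$ is negative on $\mu_3$, so $\mu_3$ adds at least $3$ to $n_-$. Hence the smaller number in its entry is $0$.
\item If $\nu$ has the same sign on $\mu_1$ and $\mu_2$, they contribute $(6,2)$. Hence the larger number in the entry of $\mu_3$ is $3$.
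\item If $\nu$ has opposite signs on $\mu_1$ and $\mu_2$, they contribute $(4,4)$. Hence the smaller number in the entry of $\mu_3$ is $1$.
\end{enumerate}
The entry $(2,2)$ fits none of these cases, so $\mu_3$ does not come from the first six rows. The next two rows have only one entry that fits (2) or (3), and two are needed. In the last two rows, one $\nu$ must be as in (3), with entry $(1,1)$, and one must be as in (2), with entry $(3,0)$. Then exactly one of the four lines $\nu=0$ separates the projections of $\mu_1$ and $\mu_2$ to $\frz$, and so these two directions $\nu$ are perpendicular. But the entry perpendicular to $(1,1)$ is $(4,0)$. So this case does not occur either.

\subsection{Lifting from Levi subgroups}

\begin{lemma}\label{Llift}
Let $P$ be a standard parabolic. For $\lambda\in E$ put $\lambda_s^*=-w_0\lambda_s$. The conditions
$$\lambda_1+\dots+\lambda_{s-1}-\lambda_s^*\in\op{span}\Delta(P),\qquad\lambda_i(\alpha^\vee)=0\ \text{ for }i<s,\ \alpha\notin\Delta(P)$$
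define a face of $\Gamma$. Restricting $\lambda_1,\dots,\lambda_{s-1},\lambda_s^*$ to $\Lss$ and dualizing the last entry identifies this face with $\Gamma^L$. Rigid rays correspond to rigid rays.
\end{lemma}
\begin{proof}
On $\Gamma$, the weight $\sum_{i<s}\lambda_i-\lambda_s^*$ is a non-negative combination of simple roots. So the conditions define a face. The subspace that they define maps isomorphically onto $E^L$.

For integral $\lambda$ in this subspace with $\lambda_1,\dots,\lambda_{s-1}$ dominant, the vectors of weight $\lambda_s^*$ in $\bigotimes_{i<s}V_{\lambda_i}$ lie in the tensor product of the $L$-modules generated by the highest weight vectors. The nilradical of $\mathfrak p$ kills this tensor product. So the highest weight vectors of weight $\lambda_s^*$ are the same for $G$ and for $L$, and the multiplicities agree.
\end{proof}

\subsection{Proof of Theorem \ref{Trigid}}
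Sections \ref{Ssmall} and \ref{SF4} show that all extremal rays are rigid in the cases listed.

Proposition \ref{Pexamples} below gives non-rigid extremal rays for $s=4$ in types $A_4$, $B_4$, $C_4$, $D_4$, $F_4$, and for $s=3$ in types $A_7$, $B_5$, $C_5$, $D_5$. Every simple group of rank at least $4$ has a Levi subgroup in the first list. Every simple group of rank at least $5$, other than $A_5$ and $A_6$, has one in the second. Now apply Lemma \ref{Llift}, and append zero weights if $s>4$.\qed

\section{Related results}

\subsection{Inequalities on the walls}
The cone $\Gamma\cap E_I$ governs the eigenvalue problem with prescribed repeated eigenvalues. The case $I=N$ of the next statement is the irredundancy theorem of \cite{R1}.

\begin{proposition}
Inside the dominant part of $E_I$, the cone $\Gamma\cap E_I$ is defined by the inequalities $f_{\vec w,k}\leq0$ of the data $(P,\vec w,I)$ with $P$ maximal. If it spans $E_I$, then those of defect zero are in bijection with its facets that are not contained in a wall $\lambda_a=0$, $a\in I$.
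\end{proposition}
\begin{proof}
Let $\sigma$ be the datum with parabolic $G$ and index set $I$. By Theorem \ref{Tsimple}, the facets of $\Pi_\sigma$ come from removing one element of $I$, or from the data in the statement. Passing to recession cones gives the first claim.

Suppose $d(\sigma)=0$, and let $F$ be a facet of $\mf_\sigma$. In the notation of Section \ref{Sfan}, $\Sigma_\sigma$ is a maximal cone in the facet $\mf_\sigma^*$ of $F^*$. So it lies in exactly one maximal cone of $F^*$. Thus the facets of $\mf_\sigma$ correspond bijectively to the data of defect zero immediately below $\sigma$. If $F$ lies in the wall $\lambda_a=0$, its datum is obtained by removing $a$ from $I$.
\end{proof}

\subsection{Dependence on $s$}
For $\SL(n)$, compare the following with \cite[\S7]{DW}.

\begin{proposition}
An extremal ray of $\Gamma$ has at most $r+1$ non-zero coordinates $\lambda_a$. If $G$ is simple and $s\geq r+1$, some extremal ray has $r+1$ non-zero weights $\lambda_i$. Hence, for simple $G$, the number of extremal rays is a polynomial in $s$ of degree exactly $r+1$.
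\end{proposition}
\begin{proof}
The bound follows from Corollary \ref{Crays}. For the second claim use induction on $r$, starting from $(\omega_1,\omega_1,0)$ for $\SL(2)$. For $r\geq2$ we may take $s=r+1$. Choose $P$ maximal with $\Lss$ simple, and an extremal ray $(\mu_1,\dots,\mu_r,0)$ of $\Gamma^L$ with all $\mu_i\neq0$. Lift it by Lemma \ref{Llift}. For $\alpha_k\notin\Delta(P)$, the lift has $\lambda_s^*(x_k)=\sum_{i<s}\lambda_i(x_k)$, which is positive because $G$ is simple.

Finally, the number of extremal rays is $\sum_me_m\binom sm$, where $e_m$ counts the rays whose non-zero weights are exactly the first $m$. The number $e_m$ does not depend on $s\geq m$.
\end{proof}

\section{Examples}

\subsection{A face in type $D_4$}
Take the facet studied in \cite[\S11]{BKi}. It has $s=3$, $\Delta(P)=\{\alpha_1,\alpha_3,\alpha_4\}$ and
$$\vec w=(s_4s_3s_1s_2,\ s_3s_1s_2s_4s_3s_1s_2,\ s_1s_2s_4s_2s_3s_1s_2).$$
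The ascents are $(1,\alpha_2)$, $(2,\alpha_4)$ and $(3,\alpha_3)$. The flat indices are $(2,\alpha_2)$ and $(3,\alpha_2)$, with $w_2^{-1}\alpha_2=\alpha_4$ and $w_3^{-1}\alpha_2=\alpha_3$.

Let $I$ consist of the ascents and $(2,\alpha_2)$. Two factors of $\frl^{\op{ss}}=\mathfrak{sl}_2^3$ then carry three Borel subalgebras, and contribute $0$ to the defect. The third factor carries two, and contributes $1$. So $\dim\mf_\sigma=4-1-1=2$. Indeed, among the eleven extremal rays of this facet listed in \cite{BKi}, those in $E_I$ are $(\omega_2,\omega_2,0)$ and $(\omega_2,\omega_2,2\omega_3)$.

\subsection{Rays that are not rigid}
Each row of the table gives the simple roots of a standard Levi subgroup $L$, and $L$-dominant weights $\mu_i$. We use the coordinates of Bourbaki, modulo $(1,\dots,1)$ in type A.
$$\begin{array}{c|c|l}
G&L&\mu_1,\dots,\mu_s\\\hline
A_4&e_1-e_2&(1,0,1,1,1),\ (1,0,1,0,0),\ (1,0,0,1,0),\ (1,0,0,0,1)\\
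B_4,C_4,D_4&e_1-e_2&(0,-2,0,0),\ (1,0,1,0),\ (1,0,0,1),\ (1,-1,-1,-1)\\
F_4&e_4&(0,3,3,3),\ (2,0,1,1),\ (2,1,0,1),\ (-4,-4,-4,4)\\\hline
B_5,C_5,D_5&e_1-e_2,\ e_2-e_3&(1,0,-1,-1,-1),\ (1,0,-1,1,0),\ (1,0,-1,0,1)\\
A_7&e_1-e_2,\ e_2-e_3&(1,0,-1,0,1,0,1,0),\ (1,0,-1,0,0,-1,-1,1),\\
&&(1,0,-1,0,-1,1,0,-1)
\end{array}$$

\begin{proposition}\label{Pexamples}
In each row, the dominant conjugates $\lambda_i$ of the $\mu_i$ span an extremal ray of $\Gamma$ with $\dim M(\lambda)=1$.
\end{proposition}
For instance, $\lambda=(\omega_4,\omega_2,\omega_2,\omega_2)$ in type $A_4$, $\lambda=(3\omega_3,\omega_2,\omega_2,8\omega_4)$ in type $F_4$, and $\lambda=(\omega_4,\omega_3,\omega_3)$ in type $C_5$. Non-rigid rays in types $A_7$ and $D_5$ were first found in \cite[Example 7.13]{DW} and \cite{Kiers}.

\begin{proof}
Let $I$ be the support of $\lambda$, write $\mu_i=v_i\lambda_i$, and put $\tau=(L,I,\vec v)$. In each row $\dim C_\tau-\dim\Lss=1$. By Theorem \ref{Tcusp}, it is enough to check three things: $V_\tau=\RR\lambda$, stability, and \eqref{dominant}.

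\emph{The space $V_\tau$.} In each row $\sum\mu_i$ vanishes on $\frz$, so $\lambda\in V_\tau$. Outside types $D_5$ and $A_7$, each $\lambda_i$ is a multiple of a fundamental weight, and the $\mu_i|_\frz$ span a space of dimension $s-1$. So $\dim V_\tau=1$.

In type $D_5$ we have $\lambda_1=\omega_4+\omega_5$, and $v_1$ takes the two summands to $\frac12(1,\pm1,-1,-1,-1)$. Together with $\mu_2$ and $\mu_3$, these span the three dimensional space $\frz^*$. Again $\dim V_\tau=1$.

In type $A_7$, a point of $E_I$ is obtained by replacing the entries $1$ and $-1$ of $\mu_i$ by $a_i$ and $-b_i$. The equations of $V_\tau$ are $a_1=b_3$, $a_3=b_2$, $a_1=b_2$, $a_2=b_3$ and $\sum a_i=\sum b_i$. They force all six numbers to be equal.

\emph{Stability.} For $s=4$ the restrictions to $\SL(2)$ are proportional to $(1,1,1,1)$, $(2,1,1,2)$ and $(3,1,1,4)$. Each entry is less than the sum of the others, so they are stable. For $s=3$ the restriction is $(\rho,\rho,\rho)$ for $\SL(3)$, which is stable.

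\emph{Condition \eqref{dominant}.} Let $P$ be the parabolic opposite to the standard one. It suffices to show that $G\times C^+\to X$ is a submersion at $(1,x)$, for general $x=(l_iv_iQ_i)_i\in C$. Let $\nu\neq0$ be the restriction to $\frz$ of a positive root, and let $\frg_\nu\subset\frg$ be its weight space. Let $U_i\subseteq\frg_\nu$ be spanned by the root spaces with $(\mu_i,\beta)\geq0$. We need each of the maps
\begin{equation}\label{tangent}
\frg_\nu\longrightarrow\bigoplus_i\frg_\nu/l_iU_i
\end{equation}
to be onto.

The dimension of the target is the number of pairs $(i,\beta)$ with $\beta|_\frz=\nu$ and $(\mu_i,\beta)<0$. Inspection of the table shows that this number is always $\dim\frg_\nu$. For example, in type $F_4$ the roots $e_1+e_4$, $e_1$, $e_1-e_4$ take the values $(3,0,-3)$, $(3,2,1)$, $(3,2,1)$ and $(0,-4,-8)$ on the four weights, and three of these values are negative. So it remains to see that \eqref{tangent} is injective.

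For $\Lss=\SL(2)$, the space $\frg_\nu$ is a root string, so it is the space of binary forms of some degree $m$. An element of the kernel vanishes at distinct points to total order $m+1$, and is therefore zero.

For $\Lss=\SL(3)$, with one exception $\frg_\nu$ is trivial, $\CC^3$ or its dual. In these modules general translates of subspaces are transverse. The exception is $\op{Sym}^2\CC^3$ in type $C_5$. There the kernel consists of the conics through three general points with general prescribed tangents. For a conic $aXY+bYZ+cZX$ through the coordinate points, the tangents prescribe the three ratios $a:b$, $b:c$ and $c:a$. For general ratios this forces $a=b=c=0$.
\end{proof}

\end{document}
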